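\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\dive}{\operatorname{div}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}

\title{Cloaking using complementary media without a thick layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen proved that, in the quasistatic regime, complementary media cloak a Lipschitz object if they also cancel a sufficiently thick homogeneous layer around it. He later found objects which stay visible when the layer is omitted. We show that such objects are exceptional. With the same device and the same loss, a Lipschitz object whose contrast has a sign near its outer boundary is cloaked for every thickness of the layer, including zero. With no sign condition and no layer, almost every scalar multiple of any Lipschitz object is cloaked. We also characterize the measurable objects which can be cloaked by some device occupying the same ball. Complementary media cloak all of them, for every thickness, once a vanishing loss is added in the core. In dimension at least three there is a H\"older continuous object which no such device cloaks.
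\end{abstract}

\section{Introduction}

The study of negative index materials goes back to Veselago \cite{Veselago}. Lai, Chen, Zhang, and Chan \cite{Lai} proposed to use them to hide an object which lies outside the cloaking device, by placing a negative mirror image of the object inside the device. The resulting equation is not elliptic, and its solutions may blow up in part of the domain as the loss tends to $0$. The first proof of cloaking is due to Nguyen \cite{Ng16}. He changed the design so that a thick homogeneous layer around the object is cancelled together with the object. In this paper we show that the layer is not needed for large classes of objects, and we identify the obstruction which remains.

\medskip
We first recall the scheme of \cite{Ng16}. Let $d\ge2$, $0<r_2<r_3$, and $r_1=r_2^2/r_3$. Write $B_r$ for the open ball of $\mR^d$ with center $0$ and radius $r$, and set
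\[
S=B_{r_3}\setminus\bar B_{r_2},\qquad \Gamma=\partial B_{r_3}.
\]
Let $\Omega\supset\bar B_{r_3}$ be smooth, bounded, open, and connected. A matrix-valued function $b$ is called \emph{elliptic} if it is real, symmetric, measurable, and $\Lambda^{-1}I\le b\le\Lambda I$ for some $\Lambda\ge 1$. Given an elliptic $b$ in $S$, define
\begin{equation}\label{defA}
A=\begin{cases} I&\text{in }\Omega\setminus B_{r_3},\\ b&\text{in }S,\\ F^{-1}_*b&\text{in }B_{r_2}\setminus B_{r_1},\\ (r_3^2/r_2^2)^{d-2}I&\text{in }B_{r_1},\end{cases}
\qquad
s_\delta=\begin{cases}-1+i\delta&\text{in }B_{r_2}\setminus B_{r_1},\\ 1&\text{elsewhere}.\end{cases}
\end{equation}
Here $F(x)=r_2^2x/|x|^2$, and $\Phi_*b=\big(D\Phi\, b\,D\Phi^T/|\det D\Phi|\big)\circ\Phi^{-1}$. The device occupies $B_{r_2}$, and $\delta>0$ is its loss. For $f\in L^2(\Omega)$ vanishing in $B_{r_3}$, let $u_\delta,u\in H^1_0(\Omega)$ solve
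\begin{equation}\label{eq}
\dive(s_\delta A\nabla u_\delta)=f,\qquad \Delta u=f\qquad\text{in }\Omega.
\end{equation}
For $\rho\ge r_3$ with $\bar B_\rho\subset\Omega$, we measure the visibility from outside $B_\rho$ by
\[
\cE_\rho(\delta;b)=\sup\Big\{\|u_\delta-u\|_{H^1(\Omega\setminus\bar B_\rho)}:\ \|f\|_{L^2(\Omega)}\le1,\ f=0\text{ in }B_\rho\Big\}.
\]

In \cite{Ng16} one has $d=2,3$ and
\begin{equation}\label{defb}
b=a\ \text{ in }B_R\setminus B_{r_2},\qquad b=I\ \text{ in }B_{r_3}\setminus B_R,
\end{equation}
where $a$ is the object and $R=2r_2$. Theorem~1 of \cite{Ng16} states that if $b$ is Lipschitz and $r_3>\ell r_2$, with $\ell$ large depending on $b$, then $u_\delta\to u$ weakly in $H^1(\Omega\setminus\bar B_{r_3})$. Versions for the Helmholtz and Maxwell equations are in \cite{NN,NgMax}, and refinements are in \cite{NgSurvey}. All of them require the layer to be thick compared with the object, so that a three spheres inequality holds across the object with an exponent larger than $1/2$. This requirement cannot simply be deleted: a small inclusion near $\Gamma$ remains visible, see \cite{NgObj}, \cite[Proposition 4.1]{NgSurvey}, and also \cite{NgPartial}.

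\medskip
Our first result says that, beyond the reach of the three spheres inequality, a sign condition near the boundary of the object is enough. Call $r_*\in[r_2,r_3)$ \emph{admissible} if $b$ has an elliptic extension to $B_{r_3}$ such that, for some $\alpha\in(1/2,1]$ and $C>0$,
\begin{equation}\label{3S}
\|v\|_{H^1(B_{r_*})}\le C\|v\|_{H^1(B_{r_2})}^{\alpha}\|v\|_{H^1(B_{r_3})}^{1-\alpha}\quad\text{whenever }\dive(b\nabla v)=0\text{ in }B_{r_3}.
\end{equation}
The radius $r_*=r_2$ is always admissible, and it is the case of main interest. If $v$ vanishes in $B_{r_2}$, the field $b\nabla v$ is understood to vanish there too.

\begin{theorem}\label{thm1}
Let $d\ge2$, $r_3>r_2$, let $b$ be elliptic in $S$, and let $r_*$ be admissible. Let $G$ be a connected open set with $B_{r_*}\subset G\subset B_{r_3}$ such that $b=I$ a.e.\ in $B_{r_3}\setminus G$. Assume that:
\begin{itemize}
\item[(H1)] for some compact set $Q\subset G$, some continuous function $c>0$ on $G$, and one choice of the sign, $\pm(b-I)\ge cI$ a.e.\ in $G\setminus(Q\cup B_{r_*})$;
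\item[(H2)] if $v\in H^1_{loc}(G)$ vanishes in $B_{r_*}$ and $\dive(b\nabla v)=0$ in $G$, then $v=0$.
\end{itemize}
Then $\cE_{r_3}(\delta;b)\to0$ as $\delta\to0$.
\end{theorem}

Hypothesis (H2) is qualitative. It always holds when $d=2$, and it holds in every dimension if $b$ agrees in $G\setminus B_{r_*}$ with a Lipschitz elliptic matrix defined in $G$; see \cite{ARRV}. For example, a homogeneous isotropic body $G\setminus B_{r_2}$ attached to the device is cloaked whatever its shape, even if it reaches $\Gamma$.

Theorem~\ref{thm1} contains \cite[Theorem 1]{Ng16}. Indeed, under the hypotheses made there, $r_*=2r_2$ is admissible by \cite[Lemma 1]{Ng16} and Caccioppoli's inequality, and (H1), (H2) are void for $G=B_{2r_2}$. Taking $r_*=r_2$ instead, we obtain a statement with no largeness condition.

\begin{corollary}\label{cor1}
Let $d\ge 2$, $R>r_2$, and let $a$ be Lipschitz and elliptic in $\bar B_R\setminus B_{r_2}$. Assume that, with $\nu=x/|x|$,
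\begin{equation}\label{compl}
q(x,\xi):=(a\nu\cdot\nu)(a\xi\cdot\xi)-(a\nu\cdot\xi)^2\ne1
\end{equation}
for all $x\in\partial B_R$ and all unit vectors $\xi\perp\nu$. Then, for \emph{every} $r_3\ge R$, the medium \eqref{defb} satisfies $\cE_{r_3}(\delta;b)\to0$.
\end{corollary}

For isotropic $a$, condition \eqref{compl} means that $a(x)\neq I$ at each point of $\partial B_R$. For $d=2$ it means that $\det a(x)\ne1$ there. The objects of \cite{Ng16} satisfy $a=I$ on $\partial B_{2r_2}$. Hence \emph{for each of them, $ta$ is cloaked for every $t\in(0,\infty)\setminus\{1\}$ and every $r_3\ge2r_2$}. The visible inclusion mentioned above shows that $t=1$ has to be excluded.

\medskip
The second result needs no sign condition. The object fills $S$ and there is no layer, as in the proposal of \cite{Lai}. We multiply $b$, and therefore also its mirror image, by $t>0$. Set
\[
\cN=\big\{v\in H^1(B_{r_3}):\ v=0\text{ in }B_{r_2},\ \dive(b\nabla v)=0\text{ in }B_{r_3}\big\}.
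\]
This space is trivial if $d=2$ or if $b$ is Lipschitz.

\begin{theorem}\label{thm2}
Let $d\ge2$, $r_3>r_2$, and let $b$ be elliptic in $S$.
\begin{itemize}
\item[(i)] If $b$ is Lipschitz, then for almost every $t>0$,
\[
\cE_\rho(\delta;tb)=O\big(|\ln\delta|^{-\gamma}\big)\ \text{ as }\delta\to0,\qquad\text{for all }\rho>r_3\text{ and }\gamma<1.
\]
\item[(ii)] If $\cN=\{0\}$, then for all $\rho>r_3$ the function $t\mapsto\cE_\rho(\delta;tb)$ tends to $0$ in measure on compact subsets of $(0,\infty)$. It tends to $0$ almost everywhere along some sequence $\delta_n\to0$.
\item[(iii)] If $\cN\ne\{0\}$, then for every $\rho>r_3$ and every sequence $\delta_n\to0$, the set of $t>0$ with $\cE_\rho(\delta_n;tb)\to0$ has measure zero.
\end{itemize}
\end{theorem}

The same inclusion shows that ``almost every'' cannot be replaced by ``every'' in (i). The exceptional values disappear if the core is slightly lossy. Let $u_{\delta,\eta}$ be the solution of the first equation in \eqref{eq} with $s_\delta$ replaced by $1+i\eta$ in $B_{r_1}$. The limiting medium $s_0A$ is unchanged. Statement (c) below holds as soon as some family of devices in $B_{r_2}$, passive or active, cloaks $b$ in the sense of \cite{Ng16}.

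\begin{theorem}\label{thm3}
Let $d\ge2$, $r_3>r_2$, and let $b$ be elliptic in $S$. The following are equivalent.
\begin{itemize}
\item[(a)] For every $v\in\cN$, the Cauchy data $(v,b\nabla v\cdot\nu)$ on $\Gamma$ are those of a harmonic function in $B_{r_3}$.
\item[(b)] There is a positive function $\eta(\delta)\to0$ such that $u_{\delta,\eta(\delta)}\to u$ weakly in $H^1(\Omega\setminus\bar B_{r_3})$ for every $f\in L^2(\Omega)$ vanishing in $B_{r_3}$.
\item[(c)] For every such $f$, the function $u$ is a weak limit in $H^1(\Omega\setminus\bar B_{r_3})$ of functions $U\in H^1(\Omega\setminus\bar B_{r_2})$ with $\dive(A\nabla U)=f$ in $\Omega\setminus\bar B_{r_2}$ and $U=0$ on $\partial\Omega$.
\end{itemize}
They hold for every $b$ when $d=2$. They hold for every Lipschitz $b$, with $\eta(\delta)=|\ln\delta|^{-1/2}$. If $d\ge3$, there is an elliptic $b$ in $\mR^d$, H\"older continuous of every order less than $1$ and equal to $I$ outside $B_{2r_2}$, for which they fail for every $r_3\ge2r_2$.
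\end{theorem}

In particular, \cite[Theorem 1]{Ng16} becomes false in three dimensions if ``Lipschitz'' is replaced by ``H\"older''. We leave one case open for the original loss $s_\delta$: when \eqref{compl} fails for $ta$ on an interval of values of $t$, and a thin layer $I$ of positive thickness is present, we do not know whether $ta$ is cloaked for almost every $t$ in that interval.

\medskip
The proofs use the reflections introduced in \cite{Ng15}. The auxiliary function $W$ of Section~\ref{sec3} comes from the technique of removing localized singularity \cite{Ng16,NgSurvey}. The new ingredient for Theorem~\ref{thm1} is the identity \eqref{key}. It bounds the difference between the field and its reflection on the object, with no negative power of $\delta$. Condition \eqref{compl} is the complementing condition of Agmon, Douglis, and Nirenberg. This condition and sign conditions of the type (H1) are used in \cite{NgLAP} on the interface where the coefficient changes sign, in order to exclude resonance. Here they are imposed on another surface, and the media on the two sides of $\partial B_{r_2}$ remain exactly complementary. A sign near the boundary is also a familiar hypothesis for transmission eigenvalues \cite{Sylvester}.

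For Theorem~\ref{thm2} we let $1/t$ be complex, which makes the problem stable, and we return to real $t$ through fractional moments of Herglotz functions. This idea is borrowed from the theory of random operators \cite{SW,AM}. Herglotz functions of the frequency were used in \cite{CM} to limit broadband cloaking. The example in Theorem~\ref{thm3} is built from the counterexamples to unique continuation of Miller and Mandache \cite{Miller,Mandache}.

\medskip
Section~\ref{sec2} collects four lemmas. Theorems~\ref{thm1}, \ref{thm2}, and \ref{thm3} are proved in Sections~\ref{sec3}, \ref{sec4}, and \ref{sec5}.

\section{Preliminaries}\label{sec2}

Unless stated otherwise, $0<\delta<1$, $0\le\eta\le1$, $f$ vanishes in $B_{r_3}$, and $C$ is independent of $\delta$, $\eta$, and $f$. The dot product is bilinear. Sesquilinear forms are linear in the first argument, and we write $P[k]=P(k,k)$. The numbers $1$, $1+i\eta$, $-1+i\delta$ lie in an open half-plane bounded by a line through $0$, so $u_{\delta,\eta}$ exists and is unique by the Lax--Milgram theorem.

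The first lemma is the reflection principle of \cite{Ng15} in weak form.

\begin{lemma}\label{lem1}
Let $U=u_{\delta,\eta}$. Set $U_1=U\circ F^{-1}$ in $S$ and $U_2(x)=U(r_2^2x/r_3^2)$ in $B_{r_3}$. Then $U_1=U$ on $\partial B_{r_2}$, $U_1=U_2$ on $\Gamma$, and
\begin{equation}\label{weak}
\int_{\Omega\setminus B_{r_2}}A\nabla U\cdot\nabla\bar\phi-(1-i\delta)\int_Sb\nabla U_1\cdot\nabla\bar\phi_1+(1+i\eta)\int_{B_{r_3}}\nabla U_2\cdot\nabla\bar\phi_2=-\int_{\Omega\setminus B_{r_3}}f\bar\phi
\end{equation}
for all $\phi\in H^1(\Omega\setminus\bar B_{r_2})$, $\phi_1\in H^1(S)$, $\phi_2\in H^1(B_{r_3})$ such that $\phi=0$ on $\partial\Omega$, $\phi_1=\phi$ on $\partial B_{r_2}$, and $\phi_1=\phi_2$ on $\Gamma$. In particular, $\dive(b\nabla U)=\dive(b\nabla U_1)=0$ in $S$, and
\begin{equation}\label{flux}
\int_Sb\nabla\big(U-(1-i\delta)U_1\big)\cdot\nabla\bar\psi=0\qquad\text{for }\psi\in H^1(S)\text{ with }\psi=0\text{ on }\Gamma.
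\end{equation}
\end{lemma}

\begin{proof}
We have $F(x)=x$ on $\partial B_{r_2}$ and $F(x)=r_3^2x/r_2^2$ on $\partial B_{r_1}$. This gives the relations between the traces. It also shows that $\phi$, $\phi_1\circ F$, and $\phi_2(r_3^2\,\cdot/r_2^2)$ glue to an element of $H_0^1(\Omega)$. Testing the equation with it and changing variables gives \eqref{weak}. For \eqref{flux}, take $\phi=\phi_1=\psi$ in $S$, $\phi=0$ outside $B_{r_3}$, and $\phi_2=0$.
\end{proof}

We next reduce the problem to $\Gamma$. Let $H=H^{1/2}(\Gamma)$, with norm $\|\cdot\|$. For $k\in H$, let $\tilde k\in H_0^1(\Omega)$ be harmonic in $\Omega\setminus\Gamma$ and equal to $k$ on $\Gamma$. Let $k^D,k^N\in H^1(S)$ solve $\dive(b\nabla v)=0$ in $S$ with $v=k$ on $\Gamma$, and with zero Dirichlet, respectively zero conormal, data on $\partial B_{r_2}$. Put $k^*=k^N-k^D$, and extend $k^D$ by $0$ to $B_{r_2}$. Define the bounded nonnegative forms
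\begin{align*}
L_e(k,l)&=\int_{\Omega\setminus B_{r_3}}\nabla\tilde k\cdot\nabla\overline{\tilde l},&
L_i(k,l)&=\int_{B_{r_3}}\nabla\tilde k\cdot\nabla\overline{\tilde l},\qquad L=L_e+L_i,\\
N(k,l)&=\int_Sb\nabla k^N\cdot\nabla\overline{l^N},&
K(k,l)&=\int_Sb\nabla k^*\cdot\nabla\overline{l^*}.
\end{align*}
By the definition of $l^N$,
\begin{equation}\label{orth}
\int_Sb\nabla v\cdot\nabla\overline{l^N}=N(v|_\Gamma,l)\qquad\text{for all }v\in H^1(S).
\end{equation}
We have $K[k]=0$ if and only if $k^D=k^N$. Thus $k\mapsto k^D$ maps $\ker K$ bijectively onto $\cN$. Moreover,
\begin{equation}\label{norms}
\|k\|^2\le CL_e[k],\qquad N[k]\le CL_i[k],\qquad \|k\|^2\le C\big(L_i[k]+K[k]\big).
\end{equation}
The first inequality is the trace inequality, and the second holds because $k^N$ minimizes the energy. The third holds because $L_i$ is coercive modulo constants and $K[1]>0$.

With $g_0=u|_\Gamma$, the equation of $u$ gives
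\begin{equation}\label{source}
L(g_0,k)=-\int_\Omega f\,\overline{\tilde k}\qquad\text{for }k\in H.
\end{equation}
For each $\rho\ge r_3$, the traces $g_0$ of the sources vanishing in $B_\rho$ are therefore dense in $H$. Indeed, if $k$ is $L$-orthogonal to all of them, then $\tilde k=0$ in $\Omega\setminus B_\rho$, hence in $\Omega\setminus B_{r_3}$ by analyticity.

For $\lambda\in\mC$ and $x=(g,h)$, $x'=(g',h')$ in $H^2:=H\times H$, set
\begin{multline*}
\cB_\lambda(x,x')=\lambda L_e(g,g')+\lambda(1+i\eta)L_i(h,h')\\
+N(g,g')-(1-i\delta)N(h,h')+(1+i/\delta)K(g-h,g'-h').
\end{multline*}

\begin{lemma}\label{lem2}
Let $t>0$, $\lambda=1/t$, and let $U,U_1$ be as in Lemma~\ref{lem1} for the medium $tb$. Then $x=(g,h)=(U|_\Gamma,U_1|_\Gamma)$ satisfies
\begin{equation}\label{red}
\cB_\lambda(x,x')=\lambda L(g_0,g')\qquad\text{for all }x'\in H^2.
\end{equation}
If $x$ solves \eqref{red} for some $\lambda\in\mC$ and $g_0\in H$, then $y=(y_1,y_2)=(g-g_0,h-g_0)$ satisfies, for all $x'\in H^2$ and $k\in H$,
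\begin{align}
\cB_\lambda(y,x')&=(\lambda L_i-N)(g_0,g'-h')-i(\lambda\eta L_i+\delta N)(g_0,h'),\label{err1}\\
\lambda L(y_1,k)&=(\lambda L_i-N)(y_1-y_2,k)-i(\lambda\eta L_i+\delta N)(g_0+y_2,k).\label{err2}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem1}, $U-U_1=(g-h)^D$ and $U-(1-i\delta)U_1=(g-h+i\delta h)^N$ in $S$. Subtracting, we get
\[
U_1=h^N+(i\delta)^{-1}(g-h)^*.
\]
In \eqref{weak}, written for $tb$, take $\phi=\tilde g'$ outside $B_{r_3}$, $\phi=(g')^N$ in $S$, $\phi_1=(h')^N+(g'-h')^*$, and $\phi_2=\tilde h'$. Divide by $t$, and use \eqref{orth}, \eqref{source}, and $-(1-i\delta)/(i\delta)=1+i/\delta$. This gives \eqref{red}. Subtracting $\cB_\lambda((g_0,g_0),x')$ gives \eqref{err1}. The choice $x'=(k,k)$ in \eqref{err1} gives \eqref{err2}.
\end{proof}

The third lemma will show that the right-hand side of \eqref{err1} is small. For a bounded Hermitian form $P$ on $H$, set
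\[
\omega_P(\delta)=\sup\Big\{|P(k,p)|:\ \|k\|_{H^{3/2}(\Gamma)}\le1,\ \|p\|^2+\delta^{-1}K[p]\le1\Big\}.
\]

\begin{lemma}\label{lem3}
(i) If $P(\cdot,p)=0$ for all $p\in\ker K$, then $\omega_P(\delta)\to0$ as $\delta\to0$.

(ii) If $b$ is Lipschitz, then $\omega_{L_i}(\delta)+\omega_N(\delta)=O(|\ln\delta|^{-s})$ for every $s\in(0,1)$.
\end{lemma}

\begin{proof}
(i) Let $\delta_n\to0$, and let $k_n,p_n$ be as in the definition of $\omega_P(\delta_n)$. Along a subsequence, $k_n\to k$ strongly and $p_n\to p$ weakly in $H$. By lower semicontinuity $K[p]=0$. Hence $P(k_n,p_n)\to P(k,p)=0$.

(ii) Extend $b$ to a Lipschitz elliptic matrix in $B_{r_3}$. We use the following standard Carleman estimate; see \cite[Section 2]{NN} and also \cite{BV}. There are $m,\tau_0,C>0$ such that, with $\varphi(x)=|x|^{-m}-r_3^{-m}$,
\begin{equation}\label{carl}
\int e^{2\tau\varphi}\big(|z|^2+|\nabla z|^2\big)\le C\int e^{2\tau\varphi}|\dive(b\nabla z)|^2
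\end{equation}
for $\tau\ge\tau_0$ and all $z\in W^{2,2}$ with compact support in $B_{r_3}\setminus\bar B_{r_2/2}$.

Let $\delta$ be small and $\|p\|^2+\delta^{-1}K[p]\le1$. We claim that
\begin{equation}\label{log}
\|p^D\|_{L^2(S)}\le C|\ln\delta|^{-s}.
\end{equation}
For $\psi\in H^1_0(B_{r_3})$ we have $\int_Sb\nabla p^D\cdot\nabla\psi=-\int_Sb\nabla p^*\cdot\nabla\psi$. So the solution $w\in H_0^1(B_{r_3})$ of $\dive(b\nabla w)=\dive(b\nabla p^D)$ satisfies $\|w\|_{H^1}\le C\delta^{1/2}$. The function $V=p^D-w$ solves $\dive(b\nabla V)=0$ in $B_{r_3}$, belongs to $W^{2,2}_{loc}$, and
\[
\|V\|_{H^1(B_{r_3})}\le C,\qquad\|V\|_{H^1(B_{r_2})}\le C\delta^{1/2}.
\]
Choose a cutoff $\chi$ supported in $\{r_2/2<|x|<r_3-1/\tau\}$ and equal to $1$ in $\{r_2\le|x|\le r_3-2/\tau\}$. We take its first two derivatives bounded by $C$ in $B_{r_2}$ and by $C\tau^2$ elsewhere. Since $\varphi$ is comparable to $r_3-|x|$, applying \eqref{carl} to $\chi V$ gives
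\[
\int_{\{r_2<|x|<r_3-2/\tau\}}e^{2\tau\varphi}\big(|V|^2+|\nabla V|^2\big)\le Ce^{C_0\tau}\delta+C\tau^4 .
\]
Take $\tau=|\ln\delta|/C_0$ and $\varrho=\tau^{-s}$. Then, for some $c_0>0$,
\[
\|p^D\|_{L^2(B_{r_3-\varrho})}\le C\tau^2e^{-c_0\tau^{1-s}}+C\delta^{1/2}\le C\varrho.
\]
Comparing $p^D(x)$ with $p^D(x-\varrho x/|x|)$ for $|x|>r_3-\varrho$, we get
\[
\|p^D\|_{L^2(B_{r_3})}\le C\|p^D\|_{L^2(B_{r_3-\varrho})}+C\varrho\|\nabla p^D\|_{L^2(B_{r_3})}\le C\varrho,
\]
which is \eqref{log}.

Let $\|k\|_{H^{3/2}(\Gamma)}\le1$, and let $P$ be $L_i$ or $N$. By $W^{2,2}$ regularity, $P(k,p)=\int_\Gamma\phi\bar p$, where the conormal derivative $\phi$ satisfies $\|\phi\|\le C$. Choose $\Psi\in W^{2,2}(S)$ of norm at most $C$, vanishing near $\partial B_{r_2}$, with $\Psi=0$ and $b\nabla\Psi\cdot\nu=\phi$ on $\Gamma$. Since $\Psi\in H^1_0(S)$, Green's formula gives $P(k,p)=\int_S\dive(b\nabla\Psi)\,\overline{p^D}$. We conclude by \eqref{log}.
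\end{proof}

The last lemma records two classical inequalities, of Harnack and Kolmogorov type. Let $\mC_+=\{\Im z>0\}$, and let $d\mu=\pi^{-1}(1+\lambda^2)^{-1}d\lambda$ be its harmonic measure at $i$.

\begin{lemma}\label{lem4}
Let $\Phi$ be holomorphic in $\mC_+$ with $\Im\Phi\le0$. Then $|\Phi(iy)|\le2|\Phi(iy')|$ for $0<y'\le y\le2y'$. If $\Phi$ extends continuously to $\mC_+\cup(0,\infty)$, then
\[
\int_0^\infty|\Phi|^\kappa\,d\mu\le\frac{|\Phi(i)|^\kappa}{\cos(\kappa\pi/2)}\qquad\text{for }0<\kappa<1.
\]
\end{lemma}

\begin{proof}
If $\phi$ is holomorphic in the unit disc with $\Re\phi\ge0$, the Herglotz formula gives $|\phi(\zeta)-\phi(0)|\le\frac{2|\zeta|}{1-|\zeta|}\Re\phi(0)$. Apply this to $i\Phi$ in the variable $\zeta=(z-iy')/(z+iy')$, which has modulus at most $1/3$ at $z=iy$. For the second inequality we may assume that $\Phi$ is not constant. Then $\Re\big((i\Phi)^\kappa\big)$ is harmonic and at least $\cos(\kappa\pi/2)|\Phi|^\kappa$. A nonnegative harmonic function dominates the Poisson integral of its boundary values, and the inequality follows.
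\end{proof}

\section{Proofs of Theorem~\ref{thm1} and Corollary~\ref{cor1}}\label{sec3}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\delta\to0$ along a sequence, and let $f$ depend on $\delta$, with $\|f\|_{L^2}\le1$. The functions $u$ then stay in a compact subset of $H_0^1(\Omega)$. With $U=u_\delta$ and the notation of Lemma~\ref{lem1}, define
\[
p=\begin{cases}U-U_1&\text{in }S,\\0&\text{in }B_{r_2},\end{cases}\qquad
W=\begin{cases}U&\text{in }\Omega\setminus B_{r_3},\\U_2+p&\text{in }B_{r_3},\end{cases}\qquad e=W-u.
\]
Then $p\in H^1(B_{r_3})$, $e\in H_0^1(\Omega)$, and $e=u_\delta-u$ outside $B_{r_3}$. It suffices to show that $\nabla e\to0$ in $L^2(\Omega)$. Set
\[
X=1+\|U\|_{H^1(\Omega)},\qquad J=\int_S(b-I)\nabla u\cdot\nabla\bar p.
\]
The $H^1$ norms of $U_1$, $U_2$, $p$, and $e$ are at most $CX$.

\medskip
\noindent\underline{Step 1:} two identities. Testing \eqref{weak} with the three restrictions of one function $\phi\in H_0^1(\Omega)$ gives
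\begin{equation}\label{eq-e}
\int_\Omega\nabla e\cdot\nabla\bar\phi=-\int_S(b-I)\nabla p\cdot\nabla\bar\phi-i\delta\int_Sb\nabla U_1\cdot\nabla\bar\phi.
\end{equation}
In particular,
\begin{equation}\label{est-e}
\|\nabla e\|_{L^2(\Omega)}\le\|(b-I)\nabla p\|_{L^2(S)}+C\delta X.
\end{equation}
Testing \eqref{weak} with $(\phi,\phi_1,\phi_2)=(0,p,p)$, and \eqref{flux} with $\psi=U_1-U_2$, gives
\[
\int_S(b\nabla U_1-\nabla U_2)\cdot\nabla\bar p=O(\delta X^2),\qquad\int_Sb\nabla(U_1-U_2)\cdot\nabla\bar p=O(\delta X^2).
\]
Hence $\int_S(b-I)\nabla U_2\cdot\nabla\bar p=O(\delta X^2)$. Insert $U_2=u+e-p$, and use the conjugate of \eqref{eq-e} with $\phi=e$. We obtain
\begin{equation}\label{key}
\int_S(b-I)\nabla p\cdot\nabla\bar p+\int_\Omega|\nabla e|^2=J+O(\delta X^2).
\end{equation}

\medskip
\noindent\underline{Step 2:} energy estimates. Multiply \eqref{eq} by $\bar U$ and take real and imaginary parts. Since $\int f\bar u$ is real and $f\bar U=f\bar u+f\bar e$, this gives $\delta X^2\le C|\int f\bar e|+C\delta$. By \eqref{eq-e} with $\phi=u$,
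\[
\Big|\int_\Omega f\bar e\Big|=\Big|\int_\Omega\nabla e\cdot\nabla\bar u\Big|\le|J|+C\delta X.
\]
Therefore
\begin{equation}\label{power}
\delta X^2\le C(|J|+\delta).
\end{equation}
Let $Q'=Q\cup B_{r_*}$. With the sign of (H1), define $M\ge0$ by
\[
M^2=\int_{Q'}|\nabla p|^2+\int_{G\setminus Q'}\pm(b-I)\nabla p\cdot\nabla\bar p.
\]
Since $b=I$ outside $G$, we have, using also \eqref{power},
\begin{equation}\label{byM}
|J|+\|(b-I)\nabla p\|_{L^2(S)}\le CM,\qquad X\le C\delta^{-1/2}(1+M).
\end{equation}
We claim that
\begin{equation}\label{garding}
M^2\le C\Big(\int_{Q'}|\nabla p|^2+|J|+\delta\Big).
\end{equation}
For the sign $+$, this follows from \eqref{key} and \eqref{power}. For the sign $-$, \eqref{key} and \eqref{est-e} give
\[
\int_S\big[(I-b)-(I-b)^2\big]\nabla p\cdot\nabla\bar p\le|J|+C\delta X^2.
\]
The matrix in brackets is $b(I-b)$, which is at least $\Lambda^{-1}(I-b)$ in $G\setminus Q'$. So \eqref{garding} holds in this case too.

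\medskip
\noindent\underline{Step 3:} compactness. Let $\hat p=p/(1+M)$. By \eqref{flux},
\begin{equation}\label{almost}
\|\dive(b\nabla p)\|_{H^{-1}(B_{r_3})}\le C\delta X.
\end{equation}
Extend $b$ as in \eqref{3S}, and let $w\in H_0^1(B_{r_3})$ solve $\dive(b\nabla w)=\dive(b\nabla p)$. Then $\|w\|_{H^1}\le C\delta X$, and \eqref{3S} applied to $p-w$ gives $\|p\|_{H^1(B_{r_*})}\le C\delta^\alpha X$. By \eqref{byM} and \eqref{almost},
\begin{equation}\label{small}
\|\hat p\|_{H^1(B_{r_*})}\le C\delta^{\alpha-1/2}\to0,\qquad\|\dive(b\nabla\hat p)\|_{H^{-1}(B_{r_3})}\le C\delta^{1/2}\to0.
\end{equation}
By (H1), $\nabla\hat p$ is bounded in $L^2_{loc}(G)$. Since $G$ is connected and $\hat p=0$ in $B_{r_2}$, the sequence $\hat p$ is bounded in $H^1_{loc}(G)$. Every weak limit point is zero, by \eqref{small} and (H2). Thus $\hat p\to0$ in $L^2_{loc}(G)$. Caccioppoli's inequality and \eqref{small} then give $\hat p\to0$ in $H^1_{loc}(G)$.

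It follows that $\int_{Q'}|\nabla\hat p|^2\to0$. Furthermore, $(b-I)\nabla\hat p$ is bounded in $L^2(S)$, vanishes outside $G$, and tends to $0$ in $L^2_{loc}(G)$. So it tends to $0$ weakly in $L^2(S)$. As $u$ stays in a compact subset of $H^1_0(\Omega)$, we get $J=o(1)(1+M)$. Now \eqref{garding} reads $M^2\le o(1)(1+M)^2$, whence $M\to0$. By \eqref{est-e} and \eqref{byM}, $\nabla e\to0$ in $L^2(\Omega)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
We reduce to (H1) by a change of variables. The function $q$ is even in $\xi$, so by connectedness $q-1$ has a constant sign. Choose $m>1$ with $q\ge m^2$, or $0<m<1$ with $q\le m^2$. Define a continuous vector field $\zeta$ on $\partial B_R$ by
\[
1+\zeta\cdot\nu=\frac{m}{a\nu\cdot\nu},\qquad\zeta\cdot\xi=-\frac{a\nu\cdot\xi}{a\nu\cdot\nu}\quad\text{for }\xi\perp\nu.
\]
Let $T=I+\zeta\nu^T$ and $a'=TaT^T/\det T$. For unit vectors $\xi\perp\nu$, one computes
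\[
a'\nu\cdot\nu=m,\qquad a'\nu\cdot\xi=0,\qquad a'\xi\cdot\xi=q(x,\xi)/m.
\]
Thus $a'-I$ is definite on $\partial B_R$, with the sign of $m-1$. Replace $\zeta$ by a uniformly close smooth field, so that this property and $1+\zeta\cdot\nu>0$ persist. Extend $\zeta$ homogeneously of degree $0$.

Choose a smooth $\psi$ on $(-\infty,0]$ with bounded support, $\psi(0)=0$, $\psi'(0)=1$, and $-\theta\le\psi'\le1$, where $\theta>0$ and $\theta\max|\zeta|<1$. For small $\eps>0$, set
\[
\Phi(x)=x+\eps\psi\big((|x|-R)/\eps\big)\zeta(x).
\]
Then $D\Phi=I+\psi'\zeta\nu^T+O(\eps)$ has positive determinant, and $\Phi$ is the identity on $\partial B_R$ and near $\bar B_{r_2}$. By degree theory, $\Phi$ is a diffeomorphism of $\bar B_R$. Also $D\Phi=T$ on $\partial B_R$. Extend $\Phi$ by the identity. Then $\Phi_*b$ satisfies the hypotheses of Theorem~\ref{thm1}, with $r_*=r_2$, $G=B_R$, and $Q$ a closed ball of radius close to $R$.

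Finally, consider the bi-Lipschitz map equal to $\Phi$ in $S$, to $F^{-1}\circ\Phi\circ F$ in $B_{r_2}\setminus B_{r_1}$, and to the identity elsewhere. It transforms problem \eqref{eq} for $b$ into problem \eqref{eq} for $\Phi_*b$. Hence $\cE_{r_3}(\delta;b)=\cE_{r_3}(\delta;\Phi_*b)\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sec4}

In this section $\eta=0$ and $\lambda=1/t$. For $x=(g,h)\in H^2$, set
\[
\|x\|_\delta^2=\|g\|^2+\|g-h\|^2+\delta^{-1}K[g-h],
\]
and let $\|\cdot\|_{\delta,*}$ be the dual norm on antilinear functionals.

\medskip
\noindent\underline{Step 1:} an averaged resolvent estimate. We have
\[
\Im\cB_\lambda[x]=(\Im\lambda)\big(L_e[g]+L_i[h]\big)+\delta N[h]+\delta^{-1}K[g-h],
\]
and, for real $\lambda>0$,
\[
\Re\cB_\lambda[x]+\delta^{-1}\Im\cB_\lambda[x]\ge\lambda\big(L_e[g]+L_i[h]\big)+K[g-h].
\]
Let $\ell$ be a bounded antilinear functional on $H^2$. By \eqref{norms} and the Lax--Milgram theorem, the equation $\cB_\lambda(x,\cdot)=\ell$ has a unique solution $x=R_\lambda\ell$ for $\lambda\in\mC_+\cup(0,\infty)$. It is holomorphic in $\lambda$ near this set. At $\lambda=i$ we have $\|x\|_\delta^2\le C\Im\cB_i[x]$, so
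\begin{equation}\label{at-i}
\|R_i\ell\|_\delta\le C\|\ell\|_{\delta,*},
\end{equation}
with $C$ independent of $\delta$.

The function $\Phi_{\ell,\ell'}(\lambda)=\overline{\ell'(R_\lambda\ell)}$ is holomorphic in $\lambda$ and sesquilinear in $(\ell,\ell')$. Moreover, $\Phi_{\ell,\ell}(\lambda)=\overline{\cB_\lambda[R_\lambda\ell]}$ has nonpositive imaginary part. Apply Lemma~\ref{lem4} and \eqref{at-i}, and polarize after normalizing $\ell$ and $\ell'$. For $0<\kappa<1$ we obtain
\begin{equation}\label{moment}
\int_0^\infty|\Phi_{\ell,\ell'}|^\kappa\,d\mu\le C\|\ell\|_{\delta,*}^\kappa\|\ell'\|_{\delta,*}^\kappa.
\end{equation}

\medskip
\noindent\underline{Step 2:} the averaged visibility. For $g_0,k\in H$, let $(g,h)$ solve \eqref{red}, and set
\[
T_{\delta,\lambda}(g_0,k)=L(g-g_0,k).
\]
Introduce the functionals
\[
\ell^1_k(x')=L_i(k,g'-h'),\qquad\ell_k^2(x')=N(k,g'-h'),\qquad\ell_k^3(x')=\delta N(k,h').
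\]
With $\eps(\delta)=\delta^{1/2}+\omega_{L_i}(\delta)+\omega_N(\delta)$, each of them satisfies $\|\ell_k^j\|_{\delta,*}\le C\eps(\delta)\|k\|_{H^{3/2}(\Gamma)}$. Equations \eqref{err1} and \eqref{err2} read
\[
y=R_\lambda\big(\lambda\ell^1_{g_0}-\ell^2_{g_0}-i\ell^3_{g_0}\big),\qquad
\lambda T_{\delta,\lambda}(g_0,k)=\lambda\overline{\ell_k^1(y)}-\overline{\ell_k^2(y)}-i\,\overline{\ell_k^3(y)}-i\delta N(g_0,k).
\]
By \eqref{moment}, for every compact interval $\mathcal I\subset(0,\infty)$,
\begin{equation}\label{entries}
\int_{\mathcal I}|T_{\delta,1/t}(g_0,k)|^\kappa\,dt\le C\eps(\delta)^{2\kappa}\|g_0\|_{H^{3/2}(\Gamma)}^\kappa\|k\|_{H^{3/2}(\Gamma)}^\kappa.
\end{equation}

For $\rho>r_3$, let $\cF_\rho(\delta,t)$ be the norm of the operator $f\mapsto(u_\delta-u)|_{\Omega\setminus B_\rho}$ on $L^2(\Omega\setminus B_\rho)$, for the medium $tb$. The function $u_\delta-u$ is harmonic outside $\bar B_{r_3}$ and vanishes on $\partial\Omega$. Caccioppoli's inequality therefore gives
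\begin{equation}\label{EF}
\cE_\rho(\delta;tb)\le C\cF_{\rho'}(\delta,t)\qquad\text{for }r_3<\rho'<\rho.
\end{equation}
Let $f,f'$ vanish in $B_\rho$ and have norm at most $1$, and let $g_0,g_0'$ be the corresponding traces. By Lemma~\ref{lem2} and \eqref{source},
\begin{equation}\label{pair}
\int_\Omega(u_\delta-u)\overline{f'}=-T_{\delta,1/t}(g_0,g_0').
\end{equation}
Let $(Y_j)$ be an orthonormal basis of $L^2(\Gamma)$ made of spherical harmonics, with $Y_j$ of degree $m_j$. Since $u$ is harmonic in $B_\rho$, the $j$th coefficient of $g_0$ is at most $C(r_3/\rho)^{m_j}$ in modulus. The same holds for $g_0'$. Hence
\[
\cF_\rho(\delta,t)^\kappa\le C\sum_{j,l}(r_3/\rho)^{\kappa(m_j+m_l)}|T_{\delta,1/t}(Y_j,Y_l)|^\kappa.
\]
The norms $\|Y_j\|_{H^{3/2}}$ and the multiplicities grow polynomially in the degree. So \eqref{entries} yields
\begin{equation}\label{average}
\int_{\mathcal I}\cF_\rho(\delta,t)^\kappa\,dt\le C\eps(\delta)^{2\kappa}.
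\end{equation}
If $\cN=\{0\}$, then $\ker K=\{0\}$, and $\eps(\delta)\to0$ by Lemma~\ref{lem3}(i). Assertion (ii) follows from \eqref{EF} and \eqref{average} with $\kappa=1/2$. Any sequence with $\sum\eps(\delta_n)<\infty$ gives convergence almost everywhere.

\medskip
\noindent\underline{Step 3:} proof of (i). Given $\gamma\in(0,1)$, choose $s,\kappa\in(0,1)$ with $(2s-\gamma)\kappa>1$. By \eqref{average} and Lemma~\ref{lem3}(ii),
\[
\int_{\mathcal I}\sum_{n\ge1}\big(n^\gamma\cF_\rho(2^{-n},t)\big)^\kappa\,dt\le C\sum_{n\ge1}n^{-(2s-\gamma)\kappa}<\infty.
\]
Thus $\cF_\rho(2^{-n},t)=O(n^{-\gamma})$ for almost every $t>0$.

To treat the other values of $\delta$, fix $t$ and $f$. Problem \eqref{eq} is uniquely solvable for complex $\delta$ with $\Re\delta>0$. The quantity $-\int_\Omega(u_\delta-u)\bar f$ is a holomorphic function of $i\delta\in\mC_+$, and its imaginary part is
\[
-(\Re\delta)\int_{B_{r_2}\setminus B_{r_1}}A\nabla u_\delta\cdot\nabla\bar u_\delta\le0.
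\]
The norm of an operator on a complex Hilbert space is at most twice its numerical radius. So the first part of Lemma~\ref{lem4} gives
\[
\cF_\rho(\delta,t)\le4\cF_\rho(2^{-n},t)\qquad\text{for }2^{-n}\le\delta\le2^{-n+1}.
\]
Letting $\rho\downarrow r_3$ and $\gamma\uparrow1$ along sequences and using \eqref{EF}, we obtain (i).

\medskip
\noindent\underline{Step 4:} proof of (iii). Suppose that $\cE_\rho(\delta_n;tb)\to0$ for $t$ in a set of positive measure. We show that $\ker K=\{0\}$. Let $f$ vanish in $B_\rho$, and put $\ell(x')=L(g_0,g')$. For $\delta=\delta_n$, the function $\Phi_{\ell,\ell}$ is
\[
\Phi_n(\lambda)=\lambda^{-1}\big(L[g_0]+T_{\delta_n,\lambda}[g_0]\big).
\]
By \eqref{pair}, it converges to $\Phi_\infty(\lambda)=L[g_0]/\lambda$ on a subset of $(0,\infty)$ of positive measure. The functions
\[
\Theta_n=\tfrac12\big((\Phi_n-i)^{-1}-(\Phi_\infty-i)^{-1}\big)
\]
are holomorphic and bounded by $1$ in $\mC_+$. By Jensen's inequality and Fatou's lemma,
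\[
\ln|\Theta_n(i)|\le\int_0^\infty\ln|\Theta_n|\,d\mu\to-\infty.
\]
Thus $T_{\delta_n,i}[g_0]\to0$ for $g_0$ in a dense subspace of $H$. The forms $T_{\delta_n,i}$ are uniformly bounded, by \eqref{at-i}. By polarization, for every $g_0\in H$, the solution of \eqref{red} with $\lambda=i$ and $\delta=\delta_n$ satisfies $g\to g_0$ weakly in $H$.

Now let $k\in\ker K$, and take $g_0=k$ and $x'=(k,0)$ in \eqref{red}. This gives $iL_e(g,k)+N(g,k)=iL[k]$, and in the limit $N[k]=iL_i[k]$. Hence $N[k]=0$. So $k^D=k^N$ is constant in $S$, and $k=0$. \qed

\section{Proof of Theorem~\ref{thm3}}\label{sec5}

Let $P=L_i-N$. Condition (a) means that $P(\cdot,k)=0$ for all $k\in\ker K$. It is clear that (b) implies (c).

\medskip
\noindent\underline{Step 1:} (c) implies (a). Let $k\in\ker K$, and let $U$ be as in (c), with trace $g$ on $\Gamma$. Test its equation with the function equal to $k^D=k^N$ in $S$ and to $\tilde k$ outside $B_{r_3}$. By \eqref{orth} and \eqref{source},
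\[
L_e(g,k)+N(g,k)=L(g_0,k).
\]
Letting $g\to g_0$ weakly gives $P(g_0,k)=0$. The traces $g_0$ are dense in $H$, so (a) holds.

\medskip
\noindent\underline{Step 2:} (a) implies (b). By Lemma~\ref{lem3}(i), $\omega_P(\delta)\to0$. Choose $\eta=\eta(\delta)\to0$ with $\eta\ge\delta+\omega_P(\delta)$ for small $\delta$. If $b$ is Lipschitz, then $\eta=|\ln\delta|^{-1/2}$ has this property by Lemma~\ref{lem3}(ii).

Let $\|f\|_{L^2}\le1$, so that $\|g_0\|_{H^{3/2}(\Gamma)}\le C$. Apply Lemma~\ref{lem2} with $\lambda=1$, and set
\[
p=y_1-y_2,\qquad Z^2=L_i[y_2]+\delta^{-1}K[p].
\]
Equation \eqref{err2} with $k=y_1$ reads
\[
(L_e+N)[y_1]=-P(y_2,y_1)-i(\eta L_i+\delta N)(g_0+y_2,y_1).
\]
By \eqref{norms}, we get $\|y_1\|\le C(1+Z)$, and then $\|p\|^2+\delta^{-1}K[p]\le C(1+Z)^2$. The imaginary part of \eqref{err1} with $x'=y$ now gives
\[
\eta Z^2\le C\omega_P(\delta)(1+Z)+C\eta Z.
\]
Hence $Z\le C$. So $y$ is bounded in $H^2$, and all weak limit points of $p$ lie in $\ker K$. By (a) and \eqref{err2}, $L(y_1,k)\to0$ for every $k\in H$. Since $u_{\delta,\eta}-u=\tilde y_1$ outside $B_{r_3}$, this proves (b).

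If $d=2$ or $b$ is Lipschitz, then $\cN=\{0\}$, so (a) holds.

\medskip
\noindent\underline{Step 3:} the example. Let $d\ge3$. The construction of Mandache \cite{Mandache} provides $T>0$, an integer $n\ge1$, an elliptic matrix $m$ on $\mR\times\mT^2$ which is H\"older continuous of every order less than $1$, and a real $C^1$ weak solution $w_0$ of $\dive(m\nabla w_0)=0$, such that in the coordinates $(\tau,\theta_1,\theta_2)$
\[
m=I\ \text{ and }\ w_0=e^{-n\tau}\cos n\theta_1\ \text{ for }\tau\le0,\qquad w_0=0\ \text{ for }\tau\ge T.
\]
(An exposition for orders less than $1/2$ is in \cite[Section 2]{KLP}.) Adding variables on which nothing depends, we replace $\mT^2$ by $\mT^{d-1}$. Note that $\nabla w_0$ does not vanish for $\tau\le0$.

The torus $\mT^{d-1}$ embeds in $\mR^d$ as an iterated hypersurface of revolution. After a translation and a radial diffeomorphism, it lies in $B_{2r_2}$ and encloses $\bar B_{r_2}$. Choose a smooth collar
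\[
\Psi:[-3,T+1]\times\mT^{d-1}\to B_{2r_2}\setminus\bar B_{r_2},
\]
with $\tau$ increasing inwards. Let $O_\tau$ be the bounded domain enclosed by $\Psi(\{\tau\}\times\mT^{d-1})$. Its exterior is connected. Using cutoffs at the two ends of the collar, choose an elliptic $b_0\ge I$ in $\mR^d$, H\"older continuous of every order less than $1$, such that:
\begin{itemize}
\item $b_0$ is a constant multiple of $\Psi_*m$ in $O_{-2}\setminus O_T$, and $b_0\ge3I$ in $O_{-2}$;
\item $b_0$ is smooth outside $\bar O_0$, and $b_0=I$ outside $B_{2r_2}$.
\end{itemize}
The function $v_0=w_0\circ\Psi^{-1}$, extended by $0$ in $O_T$, solves $\dive(b_0\nabla v_0)=0$ in $O_{-2}$.

We claim that there are real solutions $v_j$ of $\dive(b_0\nabla v_j)=0$ in all of $\mR^d$ with $v_j\to v_0$ in $L^2(O_{-2})$. This is the usual Runge argument, which needs unique continuation only outside $O_{-2}$. Let $\psi\in L^2(O_{-2})$ be orthogonal to all entire solutions, and extend it by $0$. Let $w$ solve $\dive(b_0\nabla w)=\psi$ in $\mR^d$ and decay at infinity. For each harmonic polynomial $h$ there is an entire solution $h+z$ with $z$ decaying. Green's formula on large balls gives
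\[
\int_{\partial B_r}(h\,\partial_rw-w\,\partial_rh)=0\qquad\text{for }r>2r_2.
\]
So all the coefficients in the expansion of $w$ in spherical harmonics vanish, and $w=0$ outside $B_{2r_2}$. By unique continuation for smooth coefficients, $w=0$ outside $O_{-2}$. Then $w\in H_0^1(O_{-2})$, and $\int\psi v_0=-\int b_0\nabla w\cdot\nabla v_0=0$. This proves the claim.

It remains to glue $v_j$ to $v_0$. Let $\cC=O_{-3/2}\setminus\bar O_{-1}$. By interior regularity, $v_j\to v_0$ in $C^\infty(\bar\cC)$. Take a smooth $\chi$ equal to $0$ near $\bar O_{-1}$ and to $1$ near $\mR^d\setminus O_{-3/2}$, and set
\[
V_j=\chi v_j+(1-\chi)v_0,\qquad\psi_j=\dive(b_0\nabla V_j).
\]
Then $\psi_j\in C_c^\infty(\cC)$ tends to $0$ uniformly. Its integral is the flux of $b_0\nabla v_j$ through $\partial O_{-2}$, which is zero. By Bogovskii's theorem \cite[Section III.3]{Galdi}, there are vector fields $J_j\in C_c^\infty(\cC)$ with $\dive J_j=-\psi_j$ and $\|J_j\|_{W^{1,2d}}\le C\|\psi_j\|_{L^{2d}}$. In particular, $J_j\to0$ uniformly. For large $j$, $|\nabla V_j|$ is bounded below on $\cC$, uniformly in $j$. Hence the matrices
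\[
\beta_j=\frac{J_j\otimes\nabla V_j+\nabla V_j\otimes J_j-(J_j\cdot\nabla V_j)I}{|\nabla V_j|^2}\in C_c^\infty(\cC)
\]
are symmetric, tend to $0$ uniformly, and satisfy $\beta_j\nabla V_j=J_j$.

Fix a large $j$ for which the operator norm of $\beta_j$ is at most $1$, and put $b=b_0+\beta_j$ and $V=V_j$. Then $b\ge I$ everywhere and $b\ge2I$ in $\cC$. Moreover, $\dive(b\nabla V)=0$ in $\mR^d$, and $V=0$ in $B_{r_2}$. For any $r_3\ge2r_2$, the trace $k=V|_\Gamma$ therefore belongs to $\ker K$, and
\[
N[k]=\int_Sb\nabla V\cdot\nabla V>\int_{B_{r_3}}|\nabla V|^2\ge L_i[k].
\]
Thus (a) fails. \qed

\end{document}
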